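# Instability of the black soliton in quasi-one-dimensional Bose–Einstein condensates with a trap of finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark soliton is expected to decay when the sound it emits can leave the trap. We prove the corresponding instability for the Muñoz-Mateo–Delgado (MMD) equation and for the cubic equation, without assuming that the trap is weak. In any symmetric single well of depth $V_0$, the black soliton is linearly and nonlinearly unstable for all chemical potentials $\mu>V_0$ outside a discrete set. In a Gaussian trap there are no exceptions when $\mu\ge20\hbar\omega_x$ and $V_0\le\mu$. The instability also persists into a range $V_0>\mu$, where the condensate is confined.

## I. Introduction

A dark soliton is a notch in the density of a repulsive Bose–Einstein condensate (BEC), across which the phase jumps. At rest the notch reaches zero density, and the soliton is called *black*. Dark solitons have been created by phase imprinting [1] and followed over many oscillations in an optical trap [2]. Their effective mass is negative, so a loss of energy makes the oscillation grow.

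Busch and Anglin [3] predicted that a soliton in a small well inside a large BEC is driven out by its own sound emission. Asymptotic and numerical studies of the cubic model followed [4,5]. In particular, Ref. [5] found that finite-amplitude oscillations decay in Gaussian traps, even in some traps deeper than the chemical potential. Couto and Cardoso [6] extended the simulations to the MMD equation [7], which includes the transverse swelling of a cigar-shaped BEC. They identified a depth below the axial chemical potential as the condition for sound to escape.

Proofs are scarcer. The closest work is that of Pelinovsky and Kevrekidis [8], who obtained the instability of black solitons in a *small* decaying potential. A repulsive point defect was treated in Ref. [9]. Soliton motion was recently justified for a slowly varying field coupled to the momentum [10], but not to the density. For localized excited states, it is known that a negative-energy mode in the continuum generically becomes unstable [11,12]. The difficulty for a given trap is to show that this mode does not survive as an embedded eigenvalue. Such eigenvalues have been excluded for focusing ground states [13,14], which have no node.

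In this paper we remove the smallness assumption for symmetric wells, for both nonlinearities and all values of their coupling constants. The main step is a pair of estimates on a hypothetical embedded eigenfunction, one inside the soliton core and one outside it, which contradict each other.

The model is described in Sec. II and the two estimates are derived in Sec. III. The theorem is stated and proved in Sec. IV, and Sec. V discusses its scope. Two appendices contain bounds on the soliton profile and the passage to nonlinear instability.

## II. Theoretical model

In axial oscillator units the wave function obeys

$$i\psi_t=-\tfrac12\psi_{xx}+V\psi+F(|\psi|^2)\psi, \tag{1}$$

with $F(n)=\lambda(\sqrt{1+\sigma n}-1)$ for the MMD equation and $F(n)=\sigma_Cn$ for the cubic one. The constants $\lambda,\sigma,\sigma_C>0$ are arbitrary. We have removed the transverse energy $\lambda$, so our $\mu$ is the $\mu-\lambda$ (or $\mu_C$) of Ref. [6].

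By a *well* we mean an even, nonconstant $C^2$ potential such that $V(0)=0$, $0\le V'(x)\le x$ for $x\ge0$, and $V'$ decays exponentially. The bound $V'\le x$ only fixes the unit of length. The depth is $V_0=V(\infty)$. The main example is the Gaussian trap

$$V=V_0\left[1-\exp(-x^2/2V_0)\right]. \tag{2}$$

The black soliton is $\psi=e^{-i\mu t}\phi(x)$, with $\phi$ bounded, odd and positive for $x>0$. For $V_0<\mu$ the BEC extends to infinity, so the parameter is $\mu$ and not the atom number.

We now measure energy in units of $\mu$ and length in units of $1/\sqrt{2\mu}$. We normalize $\phi$ so that the rescaled nonlinearity $f(\phi)$ satisfies $f(1)=1$. With $\nu=V_0/\mu$ and $\varepsilon=1/2\mu$,

$$\phi''=U\phi,\qquad U=V+f-1,\qquad 0\le V'\le2\varepsilon^2x . \tag{3}$$

The Gaussian trap becomes $V=\nu(1-e^{-\varepsilon^2x^2/\nu})$. Primes denote $x$-derivatives, and integrals without limits run over $x>0$.

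Put $W=\frac12\phi\,df/d\phi$, $\theta=2W/f$ and $m=\phi'/\phi$. One has $\theta=1+(1+\sigma n)^{-1/2}$ in the MMD case and $\theta=2$ in the cubic case. In both cases, as functions of $\phi$,

$$1\le\theta\le2,\qquad \theta\ \text{is nonincreasing},\qquad W/\phi\ \text{is nondecreasing}. \tag{4}$$

In particular $\phi^2\le f\le\phi$ for $0\le\phi\le1$.

**Lemma 1.** *If $\nu<1$ or $\mu>3/2$, the black soliton exists, is unique, and satisfies $\phi\le1$. There is $x_m\in(0,\infty]$ such that $\phi'>0$ and $U\le0$ on $[0,x_m)$, and $\phi'\le0$ on $[x_m,\infty)$. If $\nu<1$, then $f\to1-\nu$ exponentially. If $\nu=1$, then $f=O(x^{-2})$. In both cases $U$ is integrable and $m\to0$.*

*Proof.* The Dirichlet spectrum of $-\partial^2+V$ on the half-line starts at or below $\min(\nu,3\varepsilon)<1$. A small multiple of the lowest Dirichlet eigenfunction on a long interval is therefore a subsolution. The constant 1 is a supersolution, so a solution exists.

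If $\phi'\ge0$ and $U>0$ at some point, both keep increasing and $\phi$ is unbounded. Hence $\phi'$ cannot increase while it is nonnegative. This gives the stated shape, the bound $f\le1$, and $\phi'\to0$.

If $\phi_1>\phi_2$ on a maximal interval, the Wronskian $\phi_1'\phi_2-\phi_1\phi_2'$ increases strictly there. But it is nonnegative at the left end and nonpositive at the right end. This proves uniqueness.

For $\nu<1$, a zero limit would force $\phi$ to oscillate. Thus $f\to1-\nu$, and the convergence is exponential because $W_\infty>0$. For $\nu=1$, the same Wronskian comparison gives $\phi\le C/x$. Then $m\to0$, since otherwise $m'=U-m^2$ would blow up. ∎

Small perturbations of frequency $\Omega$ obey the Bogoliubov equations

$$L_+u=\Omega v,\qquad L_-v=\Omega u,\qquad L_-=-\partial^2+U,\qquad L_+=L_-+2W. \tag{5}$$

The soliton is *linearly unstable* if (5) has a nonzero $L^2$ solution with nonreal $\Omega$. We will use the identities

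$$L_-\phi=0,\qquad L_-(x\phi)=-2\phi',\qquad L_+\phi'=-V'\phi . \tag{6}$$

## III. Analytical procedure

Throughout this section $\nu\le1$, so the continuous spectrum is the whole real axis.

### A. Existence of an eigenvalue

**Lemma 2.** *Equation (5) has a nonzero, even, exponentially decaying solution with $\Omega\ne0$.*

*Proof.* *Step 1: finite dimensions.* Let $\chi$ be the even solution of $L_-\chi=0$ with $\chi(0)=1$. Since $(\chi/\phi)'=-\phi'(0)/\phi^2$ and $\phi\le1$, it has a zero. Cut off there, $\chi$ has zero $L_-$-energy without being a solution. So $L_-$ has an even negative direction.

Project (5) onto an increasing sequence of finite-dimensional spaces of even, compactly supported, piecewise linear functions, with dense union. The projected problem is self-adjoint for the Hermitian form

$$Q=\langle u,L_+u\rangle+\langle v,L_-v\rangle .$$

If all its eigenvectors had $Q>0$, we could split them off one at a time, and $Q$ would be positive definite. Hence each sufficiently large space contains an eigenvector $(u_n,v_n)$ with $Q\le0$. (This is an elementary case of Pontryagin's invariant subspace theorem.)

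*Step 2: compactness.* Integration by parts gives

$$\begin{aligned}Q={}&\int_0^1\!\left[|u'|^2+|v'|^2+U(|u|^2+|v|^2)\right]-m(1)\left(|u(1)|^2+|v(1)|^2\right)\\&+\int_1^\infty\!\left(|u'-mu|^2+|v'-mv|^2\right)+2\int W|u|^2 .\end{aligned}$$

Normalize $\int_0^1(|u_n|^2+|v_n|^2)=1$. Then $Q\le0$ and the trace inequality bound the $H^1(0,1)$ norms and the integral over $(1,\infty)$. A subsequence converges locally uniformly to a nonzero pair $(u,v)$. Testing the equations against one fixed function shows that $\Omega_n$ is bounded. The limit is therefore an even solution of (5) with

$$\int_1^\infty\left(|u'-mu|^2+|v'-mv|^2\right)<\infty. \tag{7}$$

*Step 3: $\Omega\ne0$.* Suppose $\Omega=0$. Then $v=v(0)\chi$, and $\chi'-m\chi=-\phi'(0)/\phi$ violates (7) unless $v=0$. So we may take $u$ real with $u(0)>0$.

The function $p=u/\phi$ satisfies $(\phi^2p')'=2W\phi^2p$, and $p>0>p'$ near the origin. If $p$ or $p'$ ever vanished, $|\phi^2p'|$ would increase from then on, contradicting (7). Hence $p>0>p'$ everywhere, and $u$ and $\phi^2p'$ are bounded. The quantity

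$$Z=u'\phi'-u\phi''=m\phi^2p'+(m^2-U)\phi u$$

then vanishes at $0$ and at $\infty$. By (6), $Z'=-V'\phi u$, whose integral is negative. This is a contradiction.

*Step 4: decay.* The exponents $\kappa$ at infinity solve $\kappa^2(\kappa^2-2W_\infty)=\Omega^2$. Condition (7) excludes exponential growth. For nonreal $\Omega$ no exponent is purely imaginary, so the solution decays exponentially. For real $\Omega\neq 0$ there are two real and two imaginary exponents. The coefficients converge integrably, so Levinson's theorem [15] gives a basis of solutions with these exponential asymptotics. Condition (7) then excludes the two oscillatory ones. ∎

Thus the soliton is linearly unstable unless (5) has an embedded eigenvalue with an even eigenfunction.

### B. Constraints on an embedded eigenfunction

Suppose that $\Omega=\omega>0$ is such an eigenvalue, and put $w=-u$. Then

$$w''=(U+2W)w+\omega v,\qquad v''=Uv+\omega w,\qquad w'(0)=v'(0)=0. \tag{8}$$

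We normalize $(w,v)\sim e^{-\kappa x}(\kappa^2/\omega,1)$, where $\kappa^2=W_\infty+\sqrt{W_\infty^2+\omega^2}$.

**Lemma 3.** *The functions $w,v$ are positive, and $w/\phi$ and $v/\phi$ decrease. Moreover*

$$\omega^2\int x\phi w=2\int V'\phi w,\qquad\text{and hence}\qquad\omega\le2\varepsilon. \tag{9}$$

*Proof.* Integrating (8) from infinity gives

$$-\phi^2(w/\phi)'=\int_x^\infty\phi\,(2Ww+\omega v),\qquad-\phi^2(v/\phi)'=\omega\int_x^\infty\phi w .$$

Positivity near infinity therefore propagates to the origin. (Sign arguments of this kind appear for ground states in Ref. [13].) Pairing (8) with $\phi'$ and $x\phi$ and using (6) gives $\int V'\phi w=\omega\int\phi'v$ and $2\int\phi'v=\omega\int x\phi w$. These combine to (9). ∎

We can now write $w''=(U+A)w$, where

$$A=2W+\omega v/w>2W .$$

The next lemma controls $A$ in the outer region, even where the density vanishes. It uses a monotone energy of Sonine–Pólya type.

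**Lemma 4.** *$A\ge\omega$ for $x\ge x_m$.*

*Proof.* By (8), the function $y=\ln(w/v)$ satisfies

$$y''=Sy'+2W-2\omega\sinh y,\qquad S=-\frac{(wv)'}{wv}.$$

For $x\ge x_m$ we have $W'\le0$, and $S>0$ by Lemma 3. Define

$$E=\tfrac12y'^2+2\omega(\cosh y-1)-2Wy .$$

Then $E'=Sy'^2-2W'y$, so

$$\Big(\frac EW\Big)'=\frac{Sy'^2}{W}-\frac{W'}{W^2}\left[\tfrac12y'^2+2\omega(\cosh y-1)\right]\ge0 .$$

If $\nu<1$, then $\omega\sinh y_\infty=W_\infty>0$, and the limit of $E/W$ is negative.

If $\nu=1$, the difference $d=w-v$ decays and solves $d''=(U-\omega)d+2Ww$. The homogeneous solutions are bounded, so

$$|d|+|d'|\le C\int_x^\infty Ww\le C'W(x)w(x).$$

Hence $y$ and $y'$ are $O(W)$, and $E/W\to0$.

In both cases $E\le0$ on $[x_m,\infty)$, so $\omega(\cosh y-1)\le Wy$. This forces $y\ge0$ and $2W\ge\omega y$. Therefore $A\ge\omega(y+e^{-y})\ge\omega$. ∎

The conditions at the origin restrict $w/v$ in the core.

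**Lemma 5.** *There is $c>1$ with the following property. Let $g$ be the even solution of $L_-g=(\omega/c)g$ with $g(0)=1$, let $x_0$ be its first positive zero, and put $a=2W(x_0)$. Then $x_0<x_m$ and*

$$\omega(c-1/c)=\tfrac23a,\qquad w(x_0)\le c\,v(x_0). \tag{10}$$

*Proof.* For every $c\ge1$, Sturm comparison shows that $g$ vanishes before $\chi$ does. The Wronskian $g'\phi'-g\phi''$ is zero at the origin and has derivative $-g(\omega\phi'/c+U'\phi)$. This is negative on $(0,\min(x_0,x_m))$. If $x_m\le x_0$, the Wronskian would equal $-g\phi''\ge0$ at $x_m$, which is impossible. So $x_0<x_m$, and $g/\phi'$ decreases on $(0,x_0)$.

Since $a$ is a positive, bounded, continuous function of $c$, the first relation in (10) has a solution $c>1$. For this $c$, the function $z=w-cv$ obeys

$$z''=(U-\omega/c)z+\left(2W-\tfrac23a\right)w .$$

By (4), $2W\le a\phi/\phi_0$ on $(0,x_0)$, where $\phi_0=\phi(x_0)$. Green's formula gives

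$$|g'(x_0)|\,z(x_0)\le a\int_0^{x_0}\Big(\frac\phi{\phi_0}-\frac23\Big)\Big[\frac w\phi\,\frac g{\phi'}\Big]\phi\phi'\,dx .$$

The square bracket is positive and decreasing, and $\int_0^{\phi_0}(\phi/\phi_0-\frac23)\,\phi\,d\phi=0$. So the right side is nonpositive. ∎

To combine these lemmas, set

$$p=w/\phi,\qquad R=-\phi^2p',\qquad s(x)=\int_{x_0}^x\phi^{-2}.$$

Then $R'=-\phi Aw$ and $(p+sR)'=-s\phi Aw$. Hence

$$dP=\frac{s\,\phi Aw}{p(x_0)}\,dx$$

is a probability measure on $(x_0,\infty)$, and its mass beyond $x$ is $(p+sR)(x)/p(x_0)$.

The same calculation for $v$ gives $v(x_0)/\phi_0=\omega\int_{x_0}^\infty s\phi w$. Therefore $\int A^{-1}dP=v(x_0)/[\omega w(x_0)]$, which is at least $1/(c\omega)$ by (10). Also by (10),

$$c\omega=\frac a3+\sqrt{\frac{a^2}9+\omega^2}\le\frac{2a}3+\frac{3\omega^2}{2a}.$$

Every even embedded eigenfunction thus satisfies

$$\int\frac aA\,dP\ \ge\ \frac{3/2}{1+9\omega^2/4a^2}. \tag{11}$$

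## IV. Results

**Theorem.** *Consider Eq. (1) with either nonlinearity and any positive coupling constants.*

*(a) In any well, the black soliton is linearly unstable for all $\mu>V_0$ outside an exceptional set. This set has no accumulation point in $(V_0,\infty)$ and contains no $\mu\ge\max(20,4V_0)$.*

*(b) In the Gaussian trap, it is linearly unstable whenever $\mu\ge20$ and $0<V_0\le\mu$.*

*(c) For each $\mu\ge20$ there is $V_*>\mu$ such that (b) extends to all $V_0<V_*$.*

*In every case the instability is also nonlinear. There are $c_0,C>0$ such that, for every small $\delta$, some solution starts within $\delta$ of $\phi$ in $H^1$ and reaches $\sup_x\big||\psi|^2-\phi^2\big|\ge c_0$ at a time $t\le C\ln(1/\delta)$.*

The last assertion is proved in Appendix B. For the others we first take $\mu\ge20$ and $\nu\le1$, so that $\varepsilon\le1/40$ and $\omega\le1/20$. Put $X=3/(8\varepsilon)\ge15$. Appendix A shows that, in any well,

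$$\begin{aligned}&\tfrac32<x_0<\tfrac52, &&f\ge\tfrac34\ \text{ for }x_m\le x\le X,\\ &\min(\phi,2W)\ge\tfrac35\ \text{ on }[\tfrac32,X],\qquad &&\min(\phi,2W)\ge\tfrac34\ \text{ on }[\tfrac52,X].\end{aligned} \tag{12}$$

In particular $\frac35\le a\le2$, and (11) gives

$$\int\frac aA\,dP\ \ge\ \frac{96}{65}>1.476. \tag{13}$$

On the other hand,

$$a/A\le\tfrac43\quad\text{on }[x_0,x_m),\ \text{and at every }x\ge x_m\text{ with }f\ge\tfrac34. \tag{14}$$

Indeed, if $\phi\ge\phi_0$ then $2W\ge a$. If $\phi<\phi_0$ and $f\ge\frac34$, then $2W=\theta f\ge\frac34\theta(\phi_0)\ge\frac34a$ by (4).

### A. General wells

If $\nu\le1/4$, then $f\ge1-\nu\ge\frac34$ for all $x\ge x_m$, so (14) contradicts (13). There is therefore no even embedded eigenvalue for $\mu\ge\max(20,4V_0)$, and Lemma 2 gives instability.

We reach the remaining $\mu>V_0$ by analytic continuation. For this argument we keep the original units, so that $V$ does not depend on $\mu$. This only changes constant factors in (8).

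On odd functions, $L_-\ge0$ and $W>0$ for $x\ne0$, and the essential spectrum of $L_+$ starts at $2W_\infty>0$. Thus $L_+$ is invertible there, also with a small exponential weight. By the implicit function theorem and uniqueness, $\phi-\phi(\infty)\tanh x$ is real analytic in $\mu$ in the weighted space.

The normalized decaying solution of the differential equations in (8) has the exponent of smallest real part. It therefore solves a Volterra equation with bounded kernel and integrable analytic coefficients. Consequently $D_1=w'(0)$ and $D_2=v'(0)$ are real analytic in $(\mu,\omega)\in(V_0,\infty)\times(0,\infty)$. Let $\Sigma$ be their common zero set.

Denote $\partial_\omega$ by a dot. Equation (8) gives

$$(w\dot w'-w'\dot w+v\dot v'-v'\dot v)'=2wv .$$

At a point of $\Sigma$ it follows that

$$w(0)\dot D_1+v(0)\dot D_2=-2\int wv\ne0 .$$

So one of the $D_j$ vanishes locally on an analytic graph $\omega(\mu)$. On that graph the other either vanishes identically or has isolated zeros. Each point of $\Sigma$ is thus isolated, or else $\Sigma$ is near it a graph over an open interval of $\mu$.

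Over a compact interval of $\mu$, the set $\Sigma$ is compact. Indeed, $\omega$ is bounded above by (9). It cannot tend to zero, because the eigenfunctions have $Q=-2\omega\int wv<0$. Step 2 of Lemma 2 would then produce a zero mode, which Step 3 excludes.

The projection of the nonisolated points of $\Sigma$ is therefore both open and closed in $(V_0,\infty)$. It omits all large $\mu$, so it is empty. Hence $\Sigma$ is finite over each compact interval, which proves (a).

### B. Gaussian trap

We return to rescaled units. For (b) it remains to treat $\frac14<\nu\le1$. Now (14) is guaranteed only up to $X$, and we must bound the contribution of $x>X$. There $A\ge\omega$: this is Lemma 4 if $x\ge x_m$, and follows from $A\ge a$ if $x<x_m$.

*The mass of the tail.* On $[\frac52,X]$ we have $A\ge k^2$ with $k=\sqrt3/2$. Put $\ell=X-\frac52$ and iterate

$$p(x)=p(X)+\int_x^X\phi^{-2}R,\qquad R(x)=R(X)+\int_x^XA\phi^2p .$$

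Each term is an ordered integral of a product of ratios $\phi^2(x_{2j})/\phi^2(x_{2j-1})$ over disjoint intervals. The terms containing $R(X)$ have one more factor $\phi^{-2}\ge1$. Since $\phi$ first increases and then decreases, and $\frac34\le\phi\le1$, every such product is at least $\frac9{16}$. Summing the series gives

$$p(\tfrac52)\ge\frac9{16}\left[p(X)\cosh k\ell+R(X)\frac{\sinh k\ell}{k}\right].$$

Define $T=p(X)+\frac{16}9XR(X)$. Using $1/\varepsilon=8X/3$, we obtain

$$\frac{T}{\varepsilon\,p(\frac52)}\le\frac83\Big(\frac{16}9\Big)^2\frac{kX^2}{\sinh k(X-\frac52)}<0.066. \tag{15}$$

The middle expression decreases for $X\ge15$, and at $X=15$ it is less than $1643/25138$. By (12), $s(X)\le\frac{16}9X$ and $p(x_0)\ge p(\frac52)$. Therefore

$$P(x>X)<0.066\,\varepsilon . \tag{16}$$

*A lower bound on $\omega$.* Let $I=\int_0^Xx\phi w$. By (12),

$$I\ge p(\tfrac52)\int_{3/2}^{5/2}x\phi^2\ge0.72\,p(\tfrac52),$$

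so (15) gives $T\le0.1\,\varepsilon I$. Since $A\ge\omega$ and $R\le|p'|$ beyond $X$,

$$\omega\int_X^\infty x\phi w\le-\int_X^\infty xR'=XR(X)+\int_X^\infty R\le T .$$

For the Gaussian with $\nu>\frac14$, we have $V'\ge2\varepsilon^2xe^{-9/16}$ on $[0,X]$. The sum rule (9) now yields

$$4e^{-9/16}\varepsilon^2I\le\omega^2I+\omega T\le2.1\,\varepsilon\,\omega I .$$

As $4e^{-9/16}>2.27$, it follows that $\omega>\varepsilon$.

*The contradiction.* Combining this with (14), (16) and $a\le2$, we find

$$\int\frac aA\,dP\le\frac43+\frac2\omega P(x>X)<\frac43+0.132<1.466 .$$

This contradicts (13). There is no even embedded eigenvalue, and Lemma 2 proves (b).

For (c), fix $\mu\ge20$ and let $\nu\downarrow1$. The profiles lie above a common subsolution, because $V\le\varepsilon^2x^2$. By compactness and uniqueness they converge locally to the profile at $\nu=1$. Their tails are monotone, so the convergence is uniform. The operators $L_\pm$ therefore change by bounded perturbations that tend to zero in norm.

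By Weyl's theorem, the nonreal eigenvalue at $\nu=1$ is isolated and has finite multiplicity. It persists for $\nu$ slightly above 1, which proves (c). ∎

## V. Conclusion

We have proved that the black soliton is exponentially unstable in a symmetric well of any size from which sound can escape, apart from a possible discrete set of chemical potentials. For Gaussian traps with $\mu\ge20$ the statement is unconditional and uniform in the coupling constants. It includes the borderline trap $V_0=\mu_C\simeq61$ simulated in Ref. [6]. Part (c) shows that the sound-escape condition $V_0<\mu$ is not the stability threshold, even for infinitesimal oscillations.

Some questions remain open. We have not excluded exceptional values of $\mu$ in Gaussian traps with $\mu<20$, nor computed $V_*$ or the growth rate. The theorem concerns the departure from the soliton at rest. It does not describe the final state, or the finite-amplitude decay at $V_0=2\mu$ reported in Refs. [5,6].

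## Appendix A: Bounds on the soliton profile

We prove (12), assuming $\varepsilon\le1/40$. Let $\phi_m=\sup\phi$ and $f_m=f(\phi_m)$.

*The maximum.* Since $\phi>0$, the operator $L_-$ is nonnegative on the half-line with a Dirichlet condition. Testing with $xe^{-\varepsilon x^2/2}$ and using $V\le\varepsilon^2x^2$ gives $f_m\ge1-3\varepsilon\ge0.925$.

*The outer region.* For $x\ge x_m$ we have $m(x)\le0$, so

$$\int_x^\infty(\zeta'^2+U\zeta^2)=\int_x^\infty(\zeta'-m\zeta)^2-m(x)\zeta(x)^2\ge0 .$$

Take $\zeta(x')=e^{-\varepsilon(x'-x)^2/2}$, and use that $f$ does not increase beyond $x$. This gives

$$f(x)\ge1-\varepsilon-(\varepsilon x)^2-2\sqrt{\varepsilon/\pi}\;\varepsilon x .$$

The right side exceeds $0.76$ when $\varepsilon x\le3/8$. Both $\phi$ and $2W$ are at least $f$, so the bounds on $f$, $\phi$ and $2W$ in (12) hold for $x\ge x_m$.

*The inner region.* For $x<x_m$, put $r=\phi/\phi_m$. Lemma 1 gives $1-V\ge f_m$, and (4) gives $f\le f_mr$. Hence

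$$\phi'^2=\int_x^{x_m}(-U)\,2\phi\phi'\ge\tfrac13f_m\phi_m^2(1-r)^2(1+2r).$$

Integrating this inequality from $r(0)=0$,

$$r\ge\tfrac32\tanh^2(0.48x+0.658)-\tfrac12 .$$

Thus $r>0.66$ for $x\ge\frac32$, and $r>0.86$ for $x\ge\frac52$.

We have $\phi\ge f_mr$ because $\phi_m\ge f_m$. Since $\theta=d\ln f/d\ln\phi$ is nonincreasing, we also have $f\ge f_mr^{\theta}$ with $\theta=\theta(\phi)$. The function $\theta r^\theta$ is log-concave in $\theta\in[1,2]$, so

$$2W\ge f_m\min(r,2r^2)=f_mr\qquad\text{for }r\ge\tfrac12 .$$

This gives the remaining bounds on $\phi$ and $2W$.

*The point $x_0$.* From $U-\omega/c\ge-21/20$ we get $x_0\ge\frac\pi2\sqrt{20/21}>\frac32$.

For the upper bound, note that $\phi'(0)^2\le\int_0^1(1-\phi^2)\,2\phi\,d\phi=\frac12$. Since $\phi$ is concave up to its maximum, $f\le\phi\le x/\sqrt2$. On $(0,\frac52)$ the mean of $x$ with weight $\cos^2(\pi x/5)$ is less than $\frac34$. The Rayleigh quotient of $L_-$ on $\cos(\pi x/5)$ is therefore at most

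$$\frac{\pi^2}{25}+\frac3{4\sqrt2}-1+\frac1{256}<0 .$$

Hence $g$ vanishes before $\frac52$.

## Appendix B: Nonlinear instability

We follow the method of Grenier [16]. In rescaled units write $\psi=e^{-it}(\phi+\eta)$, with $\eta\in H^1(\mathbb R,\mathbb R^2)$. Then

$$\eta_t=\mathcal A\eta+N(\eta),$$

where $N$ is smooth on $H^1$ and vanishes to second order. The operator $\mathcal A$ is a bounded perturbation of the free Schrödinger generator, so $\|e^{t\mathcal A}\|\le e^{C_0t}$. By Weyl's theorem, its spectrum off the imaginary axis consists of eigenvalues $\Lambda=-i\Omega$.

Choose such an eigenvalue whose real part $\gamma$ exceeds half the supremum of all real parts, and let $\xi$ be an eigenfunction. Then $j\Lambda+l\bar\Lambda$ lies in the resolvent set whenever $j+l\ge2$. Starting from $\xi_{10}=\xi$ and $\xi_{01}=\bar\xi$, we can solve recursively for the coefficients of the real approximate solution

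$$\eta_M=\sum_{1\le j+l\le M}\delta^{j+l}e^{(j\Lambda+l\bar\Lambda)t}\,\xi_{jl}.$$

Its residual in $H^1$ is $O\big((\delta e^{\gamma t})^{M+1}\big)$.

Take $(M+1)\gamma>C_0+1$, and let $\eta$ be the exact solution with $\eta(0)=\eta_M(0)$. Gronwall's inequality shows that $\eta-\eta_M$ has the same order as the residual, as long as $\delta e^{\gamma t}$ stays below a small fixed constant. Therefore, uniformly in $x$,

$$|\psi|^2-\phi^2=4\delta\,\phi\operatorname{Re}(e^{\Lambda t}u)+O(\delta^2e^{2\gamma t}),$$

where $u$ is the first component of $\xi$. It is not identically zero, because $\Omega\ne0$. If $\Lambda$ is real, we take $u$ real.

Fix a point where $\phi u\ne0$. Choose a time at which $e^{\Lambda t}u$ is real there and $\delta e^{\gamma t}$ lies between two sufficiently small fixed positive constants. The density change is then bounded below independently of $\delta$, and $t=\gamma^{-1}\ln(1/\delta)+O(1)$. Rescaling $\delta$ by a constant gives the assertion of the theorem.

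## References

1. S. Burger *et al.*, Phys. Rev. Lett. **83**, 5198 (1999); J. Denschlag *et al.*, Science **287**, 97 (2000).
2. C. Becker *et al.*, Nature Phys. **4**, 496 (2008).
3. Th. Busch and J. R. Anglin, Phys. Rev. Lett. **84**, 2298 (2000).
4. D. E. Pelinovsky, D. J. Frantzeskakis and P. G. Kevrekidis, Phys. Rev. E **72**, 016615 (2005).
5. N. G. Parker, N. P. Proukakis and C. S. Adams, Phys. Rev. A **81**, 033606 (2010).
6. H. L. C. Couto and W. B. Cardoso, arXiv:1311.2087.
7. A. Muñoz Mateo and V. Delgado, Phys. Rev. A **77**, 013617 (2008).
8. D. E. Pelinovsky and P. G. Kevrekidis, Z. Angew. Math. Phys. **59**, 559 (2008).
9. I. Ianni, S. Le Coz and J. Royer, arXiv:1506.03761.
10. J. Holmer and N. Malik, arXiv:2611.40193.
11. T.-P. Tsai and H.-T. Yau, arXiv:math-ph/0110037.
12. S. Cuccagna, D. Pelinovsky and V. Vougalter, Commun. Pure Appl. Math. **58**, 1 (2005); S. Cuccagna, arXiv:0801.4237.
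13. C. Collot, P. Germain and E. Pacherie, arXiv:2503.02957.
14. T. Kim, arXiv:2610.26111.
15. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Chap. 3, Theorem 8.1.
16. E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).
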